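\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Stage}{\textsc{Stage}}
\newcommand{\Coin}{\textsc{Coin}}

\title{Perfect sampling is harder than approximate sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an unconditional separation between approximate and perfect sampling. There is a family of distributions, indexed by a decidable set of inputs, that can be sampled to error $\eps$ in expected time $\poly(n,\log 1/\eps)$, while every perfect sampler for it needs exponential expected time. This answers a question of G\"obel, Liu, Manurangsi and Pappik.

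We then determine how much of an equivalence survives. Every fully polynomial almost uniform sampler for NP witnesses can be made perfect, without self-reducibility or auxiliary oracles, so that the running time $T$ satisfies $\E[T^\gamma]\le\poly(n)$ for all $\gamma<1/2$. Relative to an oracle, $\E[T^{1/2}]$ must be exponential.

Finally, we rule out a black-box reduction to perfect sampling in bounded time with a chance of failure. For a Markov chain with constant spectral gap on about $N$ states, this task needs $\Omega(N)$ queries, although $O(\log N)$ suffice in expectation.
\end{abstract}

\section{Introduction}

An approximate sampler is given a tolerance $\eps$ and must come within total variation distance $\eps$ of a target distribution. A perfect sampler must hit the target exactly. The usual standard for the first task is the \emph{fully polynomial almost uniform sampler} (FPAUS), which runs in time polynomial in the input size and $\log 1/\eps$. The usual standard for the second is expected polynomial time.

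Most of what is known suggests that the two tasks are equally hard. Jerrum, Valiant and Vazirani~\cite{JVV} showed that, for self-reducible problems, approximate sampling is equivalent to randomized approximate counting, and that deterministic approximate counting gives perfect sampling. With an NP oracle, the witnesses of any NP relation can be sampled perfectly~\cite{BGP}. Coupling from the past~\cite{PW}, Fill's algorithm~\cite{Fill} and recursive samplers~\cite{AJ} give perfect samplers for many concrete distributions. Feng, Guo and Yin~\cite{FGY} expressed the belief that an efficient approximate sampler is always accompanied by an efficient perfect one.

The strongest general evidence is due to G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP}. They run an approximate sampler with tiny error, and with a comparably tiny probability they repair the error by brute force. This needs algorithms that compute the target distribution and the output distribution of the sampler, the latter in time sub-linear in $1/\eps$. Rapidly mixing Markov chains meet these requirements, but an arbitrary FPAUS need not. Their paper leaves two questions.
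\begin{quote}
Does some distribution have an efficient approximate sampler but no efficient perfect sampler?

Can an FPAUS be made perfect in the stronger sense of~\cite{JVV}, where the time bound holds on every run and the sampler may report failure?
\end{quote}
We answer the first question positively, and the second negatively for black-box reductions. We also give a reduction that needs neither auxiliary algorithm, and we prove that its running time guarantee is optimal.

Several earlier ideas enter our work. Simulating an event exactly from samples alone is the subject of Bernoulli factories~\cite{KO,NP,LKPR}. Removing bias by drawing a random level of accuracy is standard in Monte Carlo estimation~\cite{RG}, and Jacob and Thiery~\cite{JT} study when the resulting estimators can be nonnegative. Recently, Liu, Wang, Yin and Zhou~\cite{LWYZ} carried out a correction like that of~\cite{GLMP} from samples, for spin systems with coupling independence. On the negative side, stationary sampling from an unknown chain is impossible when nothing is known about its size~\cite{AGT}; our lower bound holds even with the size and the spectral gap known. The closest separation we know of is the oracle of Bouland, Chen, Holden, Thaler and Vasudevan~\cite{BCHTV} between statistical and perfect zero knowledge.

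\subsection{Our contributions}

Our first result uses no oracle and no complexity assumption. It measures both kinds of samplers by their expected time, as does the generic reduction of~\cite{GLMP}.

\begin{theorem}[Main theorem]\label{thm:main}
There are a decidable set $I$ and distributions $(\pi_x)_{x\in I}$ on $\{-1,+1\}$, with rational probabilities in $[1/3,2/3]$, such that:
\begin{enumerate}
\item some algorithm samples within total variation distance $\eps$ of $\pi_x$ in expected time $\poly(|x|,\log 1/\eps)$, for all $x\in I$ and $\eps>0$;
\item no algorithm samples exactly from $\pi_x$ in expected time $O(2^{|x|/2})$ for all $x\in I$.
\end{enumerate}
\end{theorem}

The hardness lies entirely in the tail of the running time. Call an approximate sampler \emph{regular} if it returns only elements of the support or a failure symbol $\bot$, and if the elements of the support have length at most $n$ and probability at least $2^{-n}$ for some $n=\poly(|x|)$. Every FPAUS for the witnesses of an NP relation becomes regular once it checks its output.

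\begin{theorem}\label{thm:reduction}
Every regular approximate sampler with expected time $\poly(|x|,\log 1/\eps)$ can be converted, as a black box, into a perfect sampler whose running time $T$ satisfies
\[
\E[T^\gamma]\le \poly(|x|)+O_\gamma(1)\qquad\text{for every }0<\gamma<1/2 .
\]
If the approximate sampler is an FPAUS, then also $T\le\poly(|x|)$ except with probability $2^{-|x|}$.
\end{theorem}

Thus, for regular samplers, the belief of~\cite{FGY} is false for expected polynomial time. It is true for Levin's average polynomial time~\cite{Levin}, which asks only that some positive moment be polynomially bounded.

The exponent $1/2$ is the right one. The lower bound holds in the classical setting of a worst-case FPAUS for NP witnesses, even when the number of witnesses is known.

\begin{theorem}\label{thm:oracle}
For every rational $\gamma\in[1/2,1]$ there is an oracle relative to which some NP relation has exactly $2^n$ witnesses on input $1^n$ and satisfies the following.
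\begin{enumerate}
\item It has an FPAUS that always returns a witness, returns each with probability $(1\pm\eps)2^{-n}$, and uses $m$ random bits, where $2^m\le 2^n\eps^{-1/\gamma}\poly(n,\log 1/\eps)$.
\item Every perfect sampler for it has $\E[T^\gamma]>2^{\gamma^2n}/200$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The case $\gamma=1/2$ matches Theorem~\ref{thm:reduction}. In the case $\gamma=1$, enumerating the seeds computes the output distribution in time nearly linear in $1/\eps$. So the sub-linearity assumption of~\cite{GLMP} is optimal up to logarithmic factors. Corollary~\ref{cor:threshold} gives the whole trade-off.

For the second question, a \emph{bounded-time perfect sampler} obeys its time bound on every run, fails with probability at most $1/2$, and has exactly the target distribution when conditioned on success.

\begin{theorem}\label{thm:bounded}
Consider lazy random walks on $9$-regular multigraphs with absolute spectral gap at least $10^{-5}$. The input is a starting state, a membership oracle for the state space $\Omega\subseteq\{0,1\}^{3\log_2N}$, and a neighbor oracle. Let $N$ be a sufficiently large power of $16$.
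\begin{enumerate}
\item A bounded-time perfect sampler for the uniform distribution that works whenever $N\le|\Omega|\le2N$ needs more than $N/2$ queries.
\item Even if it is also given $|\Omega|$, it needs more than $\sqrt N/8$ queries.
\end{enumerate}
Moreover, relative to an oracle, some self-reducible NP relation has an FPAUS and an FPRAS, but no bounded-time perfect sampler with a polynomial time bound.
\end{theorem}

On these chains the sampler of~\cite{GLMP} makes $O(\log N)$ queries in expectation. The first bound is tight up to a constant factor, since $O(N)$ queries reveal the whole graph.

\subsection{Research directions}

Our hard distributions are built for the purpose, and we know of no natural combinatorial problem that separates the two tasks. Some of the other qualifications cannot be removed without separating complexity classes. Theorem~\ref{thm:main} with a worst-case FPAUS would imply $\mathrm P\ne\mathrm P^{\#\mathrm P}$ (Proposition~\ref{prop:barrier}). An unrelativized separation for NP witnesses would imply $\mathrm P\neq\mathrm{NP}$, by~\cite{BGP}. It remains open whether such separations follow from a standard hardness assumption, and whether the set $I$ in Theorem~\ref{thm:main} can consist of all strings.

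\subsection{Organization}
Section~2 fixes the model. Section~3 gives the reduction. Section~4 proves the main theorem. Section~5 treats NP witnesses, and Section~6 treats bounded-time sampling. The four proofs are independent of one another.

\section{Preliminaries}

Algorithms are random access machines with logarithmic cost and fair coins. An oracle query costs at least its length. An \emph{approximate sampler} $\A$ for $(\pi_x)_{x\in I}$ takes $x\in I$ and an integer $k$, and its output is within total variation distance $2^{-k}$ of $\pi_x$. It is an FPAUS if it takes time $\poly(|x|,k)$ on every run. A \emph{perfect sampler} halts almost surely on every $x\in I$, and its output has law $\pi_x$.

We use Hoeffding's inequality, and the Chernoff bounds for a hypergeometric variable $c$ with mean $\mu$ (see~\cite{Hoeffding}):
\begin{equation}\label{eq:chernoff}
\Pr[c<\mu-\lambda]\le e^{-\lambda^2/(2\mu)},\qquad
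\Pr[c>\mu+\lambda]\le e^{-\lambda^2/(2\mu+\lambda)} .
\end{equation}

The following standard argument explains why Theorem~\ref{thm:main} is stated with expected time on both sides.

\begin{proposition}\label{prop:barrier}
If $\mathrm P=\mathrm P^{\#\mathrm P}$, then every family with a regular FPAUS has a perfect sampler with polynomial expected time.
\end{proposition}
\begin{proof}
The cumulative distribution function of $\pi_x$ cuts $[0,1]$ into at most $2^n$ intervals. We must find the one containing a uniform real $U$. By counting seeds of $\A(x,k)$, we can evaluate a cumulative distribution function within $2^{-k}$ of the true one in time $\poly(|x|,k)$.

In round $k$, reveal the first $k$ bits of $U$ and locate this truncation among the approximate intervals by binary search. If it is more than $2\cdot2^{-k}$ from both ends of its interval, the answer is correct and we stop. Round $k$ fails to stop only if $U$ is within $4\cdot 2^{-k}$ of a true endpoint, which has probability $O(2^{n-k})$.
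\end{proof}

\section{Perfect sampling from any approximate sampler}

As in~\cite{GLMP}, we write the target as a mixture of a cheap part and a rarely needed residual. We cannot compute the residual, so we estimate it by simulation. The estimate is almost unbiased, and it is almost always a valid distribution. Sampling from it therefore leaves a second, much smaller residual, which we treat in the same way. A residual of weight $W$ takes about $W^{-2}$ simulations to estimate, and this is the source of the exponent $1/2$.

Fix $x$, and write $\pi=\pi_x$ and $\Omega$ for its support. We may assume $n\ge\max\{4,|x|+2\}$. Let $e_0=0$, let $e_1$ be the least power of two that is at least $n^2$, and let $e_{j+1}=e_j^2$ for $j\ge1$. Put
\[
W_j=2^{-e_j},\qquad k_j=4e_{j+1},\qquad K_j=2^{2e_j+2n+7}k_j .
\]

\medskip
\noindent\textbf{Algorithm 1.} Repeat $\Round(\infty)$ until it returns something other than $\bot$.
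\begin{description}
\item[$\Round(j)$.] Draw $J\ge0$ with $\Pr[J\ge i]=W_i$. Return $\Stage(J)$ if $J<j$, and $\bot$ otherwise.
\item[$\Stage(0)$.] With probability $1/2$ return $\A(x,k_0)$. Otherwise return $\bot$.
\item[$\Stage(j)$, $j\ge1$.] Run $\A(x,k_j)$ and $\Round(j)$ independently $K_j$ times each. Let $a(y)$ and $c(y)$ count how often they return $y\neq\bot$, and set
\[
\hat h(y)=\frac{a(y)/2-c(y)}{K_jW_j}.
\]
If $\hat h\ge0$ and $\sum_y\hat h(y)\le1$, return each $y$ with probability $\hat h(y)$ and $\bot$ with the remaining probability. Otherwise return $\bot$.
\end{description}

To draw $J$, count the tails before the first head, stopping after $e_j$ tails, and take the largest $i$ for which $e_i$ is at most the count. The numbers $\hat h(y)$ are dyadic, so the last step also needs only fair coins.

\begin{lemma}\label{lem:exact}
$\Round(\infty)$ returns each $y\in\Omega$ with probability exactly $\pi(y)/2$, and otherwise returns $\bot$.
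\end{lemma}
\begin{proof}
By induction, every output lies in $\Omega\cup\{\bot\}$. For $y\in\Omega$, let $Q_j(y)$ be the probability that $\Stage(j)$ returns $y$. Then $\Round(j)$ returns $y$ with probability $P_j(y)=\sum_{i<j}(W_i-W_{i+1})Q_i(y)$. Define the residual $h_j=(\pi/2-P_j)/W_j$. We prove by induction that
\begin{equation}\label{eq:invariant}
\|h_j-\pi/2\|_\infty\le2^{-n-3}(1-2^{-j}).
\end{equation}
Since $W_j\to0$, this gives $P_j\to\pi/2$, as required.

We have $h_0=\pi/2$ and
\[
h_{j+1}-h_j=\frac{W_j-W_{j+1}}{W_{j+1}}\,(h_j-Q_j).
\]
It is therefore enough to show, assuming~\eqref{eq:invariant} for $j$, that
\begin{equation}\label{eq:step}
\|Q_j-h_j\|_\infty\le 2^{e_j+n+2-k_j}\le 2^{-e_{j+1}-n-j-4}.
\end{equation}
The second inequality holds because $e_{j+1}$ is at least each of $e_j$, $2n+6$ and $j$. For $j=0$ the first holds because $\|Q_0-h_0\|_\infty\le2^{-k_0}$.

Let $j\ge1$. The accuracy of $\A$ gives $\|\E\hat h-h_j\|_\infty\le2^{e_j-k_j}\le2^{-n-3}$. Also, $W_j\hat h(y)$ is an average of $K_j$ independent variables in $[-1,1/2]$. By Hoeffding's inequality,
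\[
\Pr\big[|\hat h(y)-\E\hat h(y)|>2^{-n-3}\big]\le2\exp\big(-\tfrac89K_jW_j^22^{-2n-6}\big)\le2^{1-k_j}.
\]
Recall that $|\Omega|\le 2^n$. So, except with probability $2^{n+1-k_j}$, every $y\in\Omega$ satisfies
\[
|\hat h(y)-\pi(y)/2|\le3\cdot2^{-n-3}\le\tfrac38\pi(y),
\]
and then $\hat h$ passes the test in $\Stage(j)$. Now $Q_j(y)=\E[\hat h(y)\mathbf 1_{\text{pass}}]$, and $|\hat h(y)|\le2^{e_j}$ always. Hence $\|Q_j-\E\hat h\|_\infty\le2^{e_j+n+1-k_j}$, and~\eqref{eq:step} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:exact}, Algorithm~1 is a perfect sampler and uses two rounds on average. Let $C_j$ be the largest expected time of a round conditioned on $J=i$, over $i\le j$. Then $C_0=\poly(n)$. The counts in a stage can be tabulated by sorting, and $n\le\sqrt{e_j}$ for $j\ge 1$. Hence
\[
C_j\le K_j\big(C_{j-1}+e_j^{O(1)}\big)\le2^{2e_j+O(\sqrt{e_j})}\,C_{j-1}.
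\]
Since $\sum_{i<j}e_i\le2\sqrt{e_j}$, we get $C_j\le2^{2e_j+c\sqrt{e_j}}$ for $j\ge1$, with $c$ independent of $x$ and $j$. By Jensen's inequality, the time $T_1$ of one round satisfies
\[
\E[T_1^\gamma]\le C_0^\gamma+\sum_{j\ge1}W_jC_j^\gamma
\le C_0^\gamma+\sum_{r\ge1}2^{-(1-2\gamma)r+c\sqrt r}=C_0^\gamma+O_\gamma(1).
\]
Subadditivity of $t\mapsto t^\gamma$ and Wald's identity give $\E[T^\gamma]\le2\E[T_1^\gamma]$.

Finally, except with probability $2^{-n}+2W_1\le2^{-|x|}$, there are at most $n$ rounds and all of them have $J=0$. For an FPAUS such a run takes polynomial time.
\end{proof}

\section{An unconditional separation}

Consider a coin whose bias is exponentially small in $K$, where $K$ is written in binary. An approximate sampler may ignore the bias unless $\log1/\eps$ is of order $K$, and in that case it has time $\poly(K)$. An efficient perfect sampler must reproduce the bias in far less time. The approximate sampler can therefore afford to call the perfect one three times and take a majority. This defines a new coin with a larger bias, which the perfect sampler must reproduce as well. Repeating the step carries the outcome of an arbitrarily long computation down to a short input.

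The argument is a form of delayed diagonalization~\cite{Zak}, which Watson~\cite{Watson} used for time hierarchies of samplers. Its self-reference resembles the compression argument of~\cite{JNVWY}.

\subsection{The distributions and their approximate sampler}

An input is a triple $x=(S,w,K)$. Here $S$ is a randomized program, $w$ is a deterministic program without input, and $K\ge5$ is an integer. We encode the triple so that $|x|\le2|S|+2|w|+\log_2K+O(1)$.

\medskip
\noindent\textbf{Algorithm 2.} $\Coin(S,w,K)$.
\begin{enumerate}
\item Simulate $w$ for time $K$. If it halts with an output $s\in\{-1,+1\}$, return $s$ with probability $(2/3)^K$, and a uniform sign with the remaining probability.
\item Otherwise, run $S$ on $(S,w,K+1)$ three times independently, cutting each run off after time $K4^K$. A run that is cut off or does not return a sign counts as $+1$. Return the majority.
\end{enumerate}

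Let $\pi_x$ be the law of $\Coin(x)$ and let $\beta(x)$ be its mean. Both simulations have time limits, so $\beta(x)$ is a rational number computable from $x$. Let $I$ consist of the triples such that
\begin{itemize}
\item $|\beta(x)|\le2(2/3)^K$, and
\item if step 2 applies, then a run of $S$, with the cut-off, has expected time at most $K$.
\end{itemize}
Both conditions can be checked by finite enumeration, so $I$ is decidable. Since $2(2/3)^5<1/3$, the probabilities of $\pi_x$ lie in $[1/3,2/3]$ for $x\in I$.

The approximate sampler $\A(x,k)$ returns a uniform sign if $K\ge2k$. Its error is then at most $(2/3)^K\le2^{-k}$. If $K<2k$ it runs $\Coin(x)$ and has no error. Interpreting and clocking the programs costs a factor $\poly(|x|,K)$, so the expected time is $\poly(|x|,k)$ for every $x\in I$. This proves the first part of Theorem~\ref{thm:main}.

\subsection{Hardness of perfect sampling}

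Suppose that $S$ is a perfect sampler on $I$ with expected time $O(2^{|x|/2})$. Write $x_K=(S,w,K)$. If $x_{K+1}\in I$, then the expected time of $S$ on $x_{K+1}$ is at most $C2^{|w|}\sqrt K$, for an integer $C\ge3$ that depends only on $S$. This is at most $K$ whenever
\[
K\ge K_0(w):=C^24^{|w|}.
\]

\begin{lemma}\label{lem:carry}
Suppose that $w$ halts with output $s\in\{-1,+1\}$, and put $a_K=s(3/2)^K\beta(x_K)$. For every $K\ge K_0(w)$ we have $x_K\in I$ and $|a_K-1|\le10\cdot2^{-K}$.
\end{lemma}
\begin{proof}
Let $H$ be the halting time of $w$. For $K\ge H$, step 1 applies, so $a_K=1$ and $x_K\in I$. For $K_0(w)\le K<H$ we use downward induction.

Since $x_{K+1}\in I$, the program $S$ samples $\pi_{x_{K+1}}$ exactly in expected time at most $K$. This gives the second condition for $x_K\in I$. By Markov's inequality a run is cut off with probability at most $4^{-K}$. So the mean $u$ of a run with the cut-off is within $2\cdot4^{-K}$ of $\beta(x_{K+1})$. For $v=s(3/2)^{K+1}u$ we obtain
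\[
|v-1|\le|a_{K+1}-1|+3(3/8)^K\le8\cdot2^{-K}\le1/4 .
\]
The majority of three independent signs of mean $u$ has mean $(3u-u^3)/2$. Therefore
\[
a_K=v-\tfrac13v^3(4/9)^{K+1},\qquad\text{so}\qquad|a_K-1|\le8\cdot2^{-K}+2^{-K}.
\]
In particular $|a_K|\le2$, which is the first condition for $x_K\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $S$ cannot exist. By Kleene's recursion theorem, there is a program $w$ that obtains its own description and computes $\beta(S,w,K_0(w))$. It outputs $s=-1$ if this number is positive, and $s=+1$ otherwise. This program halts, because $\beta$ is computable on all triples. Its output satisfies $s\beta(S,w,K_0(w))\le0$. But Lemma~\ref{lem:carry} gives $a_{K_0(w)}>0$, a contradiction.
\end{proof}

\section{Uniform generation of NP witnesses}

We now hide a set of witnesses in a large universe and let the FPAUS be a lookup table. The table is a balanced, shuffled deck of witnesses with some cards withheld. A perfect sampler can only return a witness that it has seen, and a witness it has seen is slightly less likely to be on a withheld card. Exactness forbids this correlation. We show that cancelling it takes long runs.

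\subsection{The hard instances}

Fix $\gamma\in[1/2,1]$ and let $N=2^n$. An \emph{instance} consists of a set $\Omega\subseteq\{0,1\}^{3n}$ of size $N$ and a table $F_m:\{0,1\}^m\to\Omega$ for every $m\ge n$. Algorithms may test membership in $\Omega$ and read table entries. Reading an entry of $F_m$ costs at least $m$. Put $q=2^{m-n}$. The instance is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\big||F_m^{-1}(y)|-q\big|\le12\,m\,q^{1-\gamma}\qquad\text{for all }m\ge n\text{ and }y\in\Omega .
\end{equation}

Every admissible instance has an FPAUS: take the least $m\ge n$ with $12mq^{-\gamma}\le\eps$, and return a random entry of $F_m$. Each witness is returned with probability $(1\pm\eps)/N$. Moreover $m=O(n+\log1/\eps)$ and $2^m=O(N(m/\eps)^{1/\gamma})$. This gives the first part of Theorem~\ref{thm:oracle}.

\subsection{The query lower bound}

\begin{lemma}\label{lem:query}
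Let $n\ge10$. Suppose that on every admissible instance an algorithm samples exactly uniformly from $\Omega$ and has $\E[T^\gamma]\le B$. Then $B\ge N^{\gamma^2}/128$.
\end{lemma}
\begin{proof}
\emph{A random instance.} Choose $\Omega$ uniformly. For each $m\ge n$ put
\[
d=m\lceil q^{2-2\gamma}\rceil,\qquad L=(q+d)N\le2^{2m}.
\]
Shuffle a deck of $L$ cards containing $q+d$ copies of each $y\in\Omega$, independently for different $m$. The first $2^m$ cards form $F_m$, and the last $dN$ are withheld.

Consider the number of copies of $y$ in a fixed set of positions, and let $\mu$ be its mean. By~\eqref{eq:chernoff}, it is below $\mu-8\sqrt{m\mu}$ with probability at most $2^{-9m}$. If $\mu\ge m$, it is above $\mu+8\sqrt{m\mu}$ with probability at most $2^{-9m}$. For the withheld cards, $\mu=d$ and $8\sqrt{md}\le12mq^{1-\gamma}$. So deck $m$ violates~\eqref{eq:admissible} with probability at most $2N2^{-9m}\le2^{-7m}$.

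Let $\D$ be the law obtained by conditioning every deck on~\eqref{eq:admissible}. Let $\D_m$ be the same law with deck $m$ left unconditioned. Their total variation distance is at most $2^{-7m}$. Expectations refer to $\D$ and the algorithm's coins unless we say otherwise.

\medskip\emph{What exactness implies.} Let $X$ be the output. Let $\tau_m$ be the number of distinct entries of $F_m$ that are read, and let $c_m$ be the number of these that equal $X$. Define
\[
Z_m=\frac{L}{L-\tau_m}\Big(c_m-\frac{\tau_m}N\Big)=L\Big(\frac1N-\frac{q+d-c_m}{L-\tau_m}\Big).
\]
The last fraction is the proportion of unread cards that equal $X$, so $|Z_m|\le L$.

Let $Y$ be the last card of deck $m$. Let $V=\mathbf 1_{Y=X}-(q+d-c_m)/(L-\tau_m)$ if the algorithm halts with $X\in\Omega$, and let $V=0$ otherwise. Under $\D_m$, condition on $\Omega$, the other decks, the coins and the transcript of a halting run. The unread cards are then in uniformly random order, so $V$ has mean zero. As $|V|\le1$, its mean under $\D$ is at most $2\cdot2^{-7m}$ in absolute value.

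Under $\D$, the output is uniform on $\Omega$ whatever the decks are. Hence $\Pr[Y=X]=1/N$, and
\begin{equation}\label{eq:zero}
|\E Z_m|=L\,|\E V|\le2^{-4m}.
\end{equation}

\emph{The negative part.} Under $\D_m$, list the cards of deck $m$ in the order in which they are first read, followed by the unread cards in their original order. This list is again a uniformly shuffled deck. The deficit of $y$ among its first $j$ cards equals the surplus of $y$ among the other $L-j$. For $j\le2^m$ we have $(L-j)/N\ge d\ge m$. Apply the lower tail bound when $j\le L/2$ and the upper tail bound when $j>L/2$. A union bound over $j$ and $y$ shows that
\begin{equation}\label{eq:deficit}
\frac{\tau_m}N-c_m\le8\sqrt{\frac{m\min\{\tau_m,L-\tau_m\}}N}
\end{equation}
fails with probability at most $(2^m+1)N2^{-9m}$. Under $\D$ it therefore fails with probability at most $2^{-6m}$.

Assume~\eqref{eq:deficit} and put $u=m\tau_m/N$. If $\tau_m\le L/2$, then
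\[
-Z_m\le2\min\{\tau_m/N,\,8\sqrt u\}\le16\min\{u,\sqrt u\}\le16u^\gamma .
\]
If $\tau_m>L/2$, we use $L-\tau_m\ge dN$, then $d\ge mq^{2-2\gamma}$, and then $\tau_m/N\le q$:
\[
-Z_m\le8L\sqrt{\frac m{N(L-\tau_m)}}\le\frac{8L}N\,q^{\gamma-1}\le16\Big(\frac{\tau_m}N\Big)^{\gamma}\le16u^\gamma .
\]
Since $\E Z_m^+=\E Z_m+\E Z_m^-$, these bounds and~\eqref{eq:zero} give
\begin{equation}\label{eq:positive}
\E Z_m^+\le16\,\E\big[(m\tau_m/N)^\gamma\big]+2\cdot2^{-4m}.
\end{equation}

\emph{The positive part.} Let $t=(4B)^{1/\gamma}$, so that $\Pr[T>t]\le1/4$. We show that $t\ge N^\gamma/32$, which implies the lemma. We may assume $t\le N/2$.

Treat the output as one more membership query. The law $\D$ is invariant under permutations of $\{0,1\}^{3n}$. So, within time $t$, a string that has not yet appeared in the transcript lies in $\Omega$ with conditional probability at most $N/(N^3-t)$. The algorithm therefore names a witness that it has not read from a table, within time $t$, with probability at most $(t+1)N/(N^3-t)\le1/4$.

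Thus, with probability at least $1/2$, we have $T\le t$ and $X$ was read from some $F_m$ with $m\le t$. For this $m$ we have $c_m\ge1$ and $\tau_m\le N/2$, so $Z_m\ge1/2$. Sum~\eqref{eq:positive} over $n\le m\le t$, and use concavity together with $\sum_mm\tau_m\le T$:
\[
\frac14\le\sum_{n\le m\le t}\E Z_m^+\le\frac{16\,t^{1-\gamma}\,\E[T^\gamma]}{N^\gamma}+\frac18\le\frac{4t}{N^\gamma}+\frac18 .
\]
Hence $t\ge N^\gamma/32$.
\end{proof}

\subsection{The oracle and the critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The oracle holds one admissible instance for each $n$, and the witnesses of $1^n$ are the elements of its set $\Omega$. Start with arbitrary admissible instances, and list all oracle algorithms so that each occurs infinitely often.

To treat the next algorithm, pick an $n\ge10$ that has not been used and whose instance has no frozen entries. Keep all other instances fixed. By Lemma~\ref{lem:query}, there is an admissible instance at $n$ on which the algorithm is not a perfect sampler or has $\E[T^\gamma]>N^{\gamma^2}/200$. Install it. Failing to halt with positive probability makes the moment infinite. So either the moment exceeds $N^{\gamma^2}/200$, or some output has probability strictly above its target. In both cases, finitely many finite computation paths already prove the inequality. Freeze the oracle entries that they read.

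Each instance changes at most once, so the limit oracle exists and all its instances are admissible. An algorithm that is a perfect sampler for this oracle falls in the first case every time it is treated.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $a\ge1$ be rational and put $\gamma_a=\max\{1/2,1/a\}$. Consider NP relations with an FPAUS whose output distribution is computable in time $2^{\poly(|x|)}\eps^{-a}\poly(\log1/\eps)$. For every $\gamma<\gamma_a$, each has a perfect sampler with $\E[T^\gamma]\le\poly(|x|)$. Relative to an oracle, this fails for $\gamma=\gamma_a$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:oracle} gives the negative statement, and Theorem~\ref{thm:reduction} covers $\gamma<1/2$. For $\gamma<1/a$, use the first reduction of~\cite{GLMP}. It returns an approximate sample with pointwise relative error $\eps$, except that with probability at most $\eps$ it computes the residual distribution and samples from it. For some $p=\poly(|x|)$, the slow branch contributes at most $\eps\,(2^p\eps^{-a}\poly(\log1/\eps))^\gamma$ to the moment. This is $O(1)$ for $\eps=2^{-p^2}$.
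\end{proof}

\section{Bounded-time sampling from rapidly mixing Markov chains}

Suppose that an algorithm reads at most $t$ bits of $z\in\{0,1\}^M$. Then each of its output probabilities is a multilinear polynomial in $z$ of degree at most $t$, as in~\cite{NS}. Exactness is thus a polynomial identity. We show that if this identity holds on all expanders, then it also holds on a disconnected graph, where it forces the sampler to fail almost always.

\begin{lemma}\label{lem:poly}
A multilinear polynomial of degree at most $M/2$ that vanishes on all $z\in\{0,1\}^M$ with at least $M/2$ ones is identically zero.
\end{lemma}
\begin{proof}
Write it in the variables $u_i=1-z_i$. If it is nonzero, take a monomial of least degree with a nonzero coefficient. Set the variables of this monomial to $1$ and all others to $0$. The value is that coefficient, although $z$ has at most $M/2$ zeros.
\end{proof}

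\subsection{Two expanders joined by optional edges}

For every square number of vertices there is an $8$-regular multigraph with second eigenvalue at most $5\sqrt2$, by Margulis and Gabber--Galil~\cite[Section~8]{HLW}. In such a graph, a set $U$ containing at most half of the vertices has at least $|U|/3$ outgoing edges.

Take two such graphs on disjoint sets $\Omega_1$ and $\Omega_2$, of sizes $N$ and $M\le N$, and an injection $\iota:\Omega_2\to\Omega_1$. For $z\in\{0,1\}^{\Omega_2}$, form $G_z$ by adding an edge between $v$ and $\iota(v)$ whenever $z_v=1$. Every vertex without such an edge is its own ninth neighbor.

\begin{lemma}\label{lem:gap}
If $z$ has at least $M/2$ ones, then the lazy walk on $G_z$ has absolute spectral gap at least $10^{-5}$. The same holds for the component $\Omega_1$ of $G_0$.
\end{lemma}
\begin{proof}
Let $U$ be a vertex set with $b$ outgoing edges. Put $r=\sum_{i=1,2}\min\{|\Omega_i\cap U|,|\Omega_i\setminus U|\}$, so that $r\le3b$. After complementing, assume that $U$ contains at most half of $\Omega_1$.

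If $U$ also contains at most half of $\Omega_2$, then $|U|=r\le3b$. Otherwise at least $M/2-r$ of the added edges leave $U$. Then $M\le2b+2r\le8b$, and $|U|\le M+r\le11b$. So the lazy walk has conductance $\Phi\ge1/198$. By Cheeger's inequality its gap is at least $\Phi^2/2>10^{-5}$, and laziness makes all eigenvalues nonnegative. For $\Omega_1$ alone, only the first case arises.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $M=N$ for the first part, and $M=\sqrt N/4$ for the second. In the second part the sampler is told that $|\Omega|=N+M$. Suppose that it makes at most $t\le M/2$ queries. Fix the labels of $\Omega_1$ and a starting state in $\Omega_1$. Choose $\iota$ uniformly at random, and independently give $\Omega_2$ distinct random labels among the other $N^3-N$ strings.

For each such choice, every query depends on at most one bit of $z$. So
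\[
p(z)=\frac{\Pr[\text{the output on }G_z\text{ is in }\Omega_1]}N-\frac{\Pr[\text{the output on }G_z\text{ is in }\Omega_2]}M
\]
has degree at most $t$. By Lemma~\ref{lem:gap} and exactness, it vanishes when $z$ has at least $M/2$ ones. Lemma~\ref{lem:poly} gives $p(0)=0$.

On $G_0$ no edge leads from $\Omega_1$ to $\Omega_2$. Averaging over the labels, the sampler queries or outputs an element of $\Omega_2$ with probability at most $\delta=(t+1)M/(N^3-N)$. Since $p(0)=0$, it outputs an element of $\Omega_1$ with probability at most $\delta N/M$. So on $G_0$ it outputs a state with probability $O(1/N)$.

For the first part, compare with the run on the component $\Omega_1$ alone. This is a valid input, so the sampler succeeds on it with probability at least $1/2$. The two runs differ with probability at most $\delta$, a contradiction.

For the second part, compare with the valid input $G_{\mathbf 1}$, in which all the optional edges are present. The runs differ only if the run on $G_0$ queries an element of $\Omega_2\cup\iota(\Omega_2)$. That run is independent of $\iota$, so this has probability at most $\delta+tM/N\le\delta+1/32$. This is again a contradiction.

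\medskip
For the last statement, the oracle gives membership in a set $\Omega_n\subseteq\{0,1\}^n$ and a table with $2^n$ entries. There are two kinds of valid instance:
\begin{itemize}
\item $\Omega_n=\{0^n\}$, and all entries are $\bot$;
\item $\Omega_n=\{0^n,y\}$, at least half of the entries are $y$, and the others are $\bot$.
\end{itemize}
An input is a prefix $u$, padded with blanks to length $n$, and its witnesses are the strings $v$ with $uv\in\Omega_n$. This relation is self-reducible. Reading $k$ random entries reveals $\Omega_n$ except with probability $2^{-k}$, which gives an FPAUS and an FPRAS.

Suppose that a bounded-time perfect sampler makes $t\le2^n/10$ queries on the empty prefix. Fix $y\neq 0^n$ and $\Omega_n=\{0^n,y\}$, and let $z$ indicate the entries equal to $y$. By Lemma~\ref{lem:poly}, the outputs $0^n$ and $y$ are equally likely even when $z=0$.

On the instance $\{0^n\}$, the sampler returns $0^n$ with probability at least $1/2$ and never returns $y$. Choose $y$ so that this run queries it with probability at most $t/(2^n-1)<1/4$. On the set $\{0^n,y\}$ with $z=0$, the output is then $0^n$ with probability above $1/4$, and $y$ with probability below $1/4$. This is a contradiction.

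Hence every algorithm with a polynomial clock errs on some valid instance at every large $n$. Treating these algorithms in turn at fresh lengths, and freezing the entries they can read, gives the oracle.
\end{proof}

\begin{thebibliography}{JNVWY20}
\small
\bibitem[AGT92]{AGT} S.~Asmussen, P.~Glynn, H.~Thorisson. Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.}, 1992.
\bibitem[AJ22]{AJ} K.~Anand, M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 2022.
\bibitem[BCHTV17]{BCHTV} A.~Bouland, L.~Chen, D.~Holden, J.~Thaler, P.~N.~Vasudevan. On the power of statistical zero knowledge. \emph{FOCS}, 2017.
\bibitem[BGP00]{BGP} M.~Bellare, O.~Goldreich, E.~Petrank. Uniform generation of NP-witnesses using an NP-oracle. \emph{Inform. and Comput.}, 2000.
\bibitem[FGY22]{FGY} W.~Feng, H.~Guo, Y.~Yin. Perfect sampling from spatial mixing. \emph{Random Structures Algorithms}, 2022.
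\bibitem[Fil98]{Fill} J.~A.~Fill. An interruptible algorithm for perfect sampling via Markov chains. \emph{Ann. Appl. Probab.}, 1998.
\bibitem[GLMP24]{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi, M.~Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882, 2024.
\bibitem[HLW06]{HLW} S.~Hoory, N.~Linial, A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 2006.
\bibitem[Hoe63]{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 1963.
\bibitem[JNVWY20]{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.
\bibitem[JT15]{JT} P.~Jacob, A.~Thiery. On nonnegative unbiased estimators. \emph{Ann. Statist.}, 2015.
\bibitem[JVV86]{JVV} M.~Jerrum, L.~Valiant, V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 1986.
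\bibitem[KO94]{KO} M.~Keane, G.~O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 1994.
\bibitem[Lev86]{Levin} L.~Levin. Average case complete problems. \emph{SIAM J. Comput.}, 1986.
\bibitem[\L KPR11]{LKPR} K.~\L atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos, G.~Roberts. Simulating events of unknown probabilities via reverse time martingales. \emph{Random Structures Algorithms}, 2011.
\bibitem[LWYZ26]{LWYZ} H.~Liu, C.~Wang, Y.~Yin, C.~Zhou. Exact local sampling from coupling independence. arXiv:2612.31093, 2026.
\bibitem[NP05]{NP} \c S.~Nacu, Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 2005.
\bibitem[NS94]{NS} N.~Nisan, M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 1994.
\bibitem[PW96]{PW} J.~Propp, D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 1996.
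\bibitem[RG15]{RG} C.-H.~Rhee, P.~Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 2015.
\bibitem[Wat14]{Watson} T.~Watson. Time hierarchies for sampling distributions. \emph{SIAM J. Comput.}, 2014.
\bibitem[\v Z\'ak83]{Zak} S.~\v Z\'ak. A Turing machine time hierarchy. \emph{Theoret. Comput. Sci.}, 1983.
\end{thebibliography}

\end{document}
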